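\documentclass[prd,aps,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\dd}{{\rm d}}
\newcommand{\DD}{{\rm D}}
\newcommand{\bz}{\bar\zeta}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}

\begin{document}

\title{Adiabatic generic inspirals of a spinning black hole into a Kerr black hole:\\
separated amplitudes to second order in the secondary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Waveform models for extreme mass ratio inspirals have to cover eccentric inclined orbits and spinning secondaries. For such orbits the adiabatic evolution is known to first order in the secondary spin, and each Teukolsky amplitude entering it is a two-dimensional integral. We extend the evolution to second order, for a black-hole secondary with spin aligned with the orbital angular momentum, and we eliminate the two-dimensional integrals. On a worldline where the spin tensor is a constant multiple of the principal tensor of the Kerr spacetime, we find the amplitudes in closed form. We then prove that their integrand is a total derivative plus a separated expression. Each amplitude is therefore a sum of at most thirteen products of a radial and a polar integral. This separation is exact also for geodesics. Finally, we derive the evolution of the energy, the angular momentum and the Carter constant, which determines the gravitational-wave phase shift through the square of the secondary spin.
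\end{abstract}

\maketitle

\section{Introduction}

In an extreme mass ratio inspiral (EMRI), a compact secondary of mass $\mu$ spirals into a black hole of mass $M$, with $q=\mu/M\ll1$. The Laser Interferometer Space Antenna \cite{LISA} will follow the gravitational wave (GW) from such a system for $\cO(1/q)$ cycles, so the templates must predict its phase very accurately. The orbits are expected to be eccentric and inclined. The secondary also carries a spin $S$, which we measure by $\sigma=S/(\mu M)$. For a black hole $|\sigma|\le q$.

Radiation reaction is slow compared with the orbital motion, which allows a two-timescale treatment \cite{HF}. When a spinning test body is driven by its averaged fluxes, its radial, polar and azimuthal phases have the form
\begin{equation}\label{eq:phases}
 \Phi_i=\frac1q\left[\Phi_i^{(0)}+\sigma\,\delta\Phi_i+\sigma^2\,\delta^2\Phi_i+\cO(\sigma^3)\right].
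\end{equation}
The phase shift $\delta\Phi_i$ belongs to the first post-adiabatic order. The shift $\delta^2\Phi_i$ belongs to the second one and gains importance at intermediate mass ratios.

Skoup\'y and Lukes-Gerakopoulos \cite{SLG} obtained $\delta\Phi_i$ for eccentric equatorial inspirals. The linear order has since been extended to generic orbits. The fluxes were calculated in \cite{SLGDH,Piovano}. The trajectories were related to geodesics by a worldline shift in \cite{SW}, a construction made covariant in \cite{SRID}. The actions were found in \cite{WSST,WS} and their balance laws in \cite{Grant,MP}. Skoup\'y \cite{Skoupy} used the shifted worldline to simplify the amplitudes and assembled the evolution of all three constants of motion (see also \cite{CuiHan}).

Less is known at quadratic order. The motion is integrable if the secondary has the quadrupole of a black hole \cite{CDV,RID}. Strong-field fluxes have been calculated for circular equatorial orbits \cite{RB,RSPM}, and Ref.~\cite{RSPM} derives balance laws for the energy and the angular momentum on generic orbits. To our knowledge, neither the amplitudes of generic orbits nor the evolution of the Carter constant is available at this order.

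Another difficulty is present at every order in the spin. The Teukolsky source contains inverse powers of $r+ia\cos\theta$, so each amplitude of a generic orbit is a double integral over the radial and polar phases \cite{DH}. The corresponding integral for a scalar charge factorizes \cite{NOE}, and gravitational sources have been separated by series expansion \cite{Spiers}. We know of no exact finite separation in the gravitational case, even for geodesics.

This work addresses both problems, for arbitrary eccentricity, inclination and primary spin. Its results are:
\begin{enumerate}
\item a closed formula for the Teukolsky amplitudes through $\cO(\sigma^2)$, Eq.~\eqref{eq:I};
\item their reduction to at most thirteen products of one-dimensional integrals, Eqs.~\eqref{eq:sep}--\eqref{eq:thirteen};
\item the evolution of all three constants of motion through $\cO(\sigma^2)$, Eqs.~\eqref{eq:evol}, and hence both phase shifts in Eq.~\eqref{eq:phases}.
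\end{enumerate}
As in \cite{SLG}, the spin is aligned or antialigned with the orbital angular momentum, and we neglect resonances and the other post-adiabatic terms. The perpendicular spin component does not affect the phases at linear order \cite{SLGDH,MP}, so our result for $\delta\Phi_i$ holds for any orientation, with $\sigma$ the parallel component.

Sec.~\ref{sec:motion} solves the motion in the form that we need and finds its actions. Sec.~\ref{sec:fluxes} derives and separates the amplitudes. Sec.~\ref{sec:evolution} obtains the evolution of the orbits and the phase shifts. Sec.~\ref{sec:checks} compares the formulas with known limits, and Sec.~\ref{sec:concl} concludes.

\textit{Notation:} We use geometrized units, the signature $(-,+,+,+)$ and the curvature convention of \cite{SLG}. Momenta, spins, actions and amplitudes are given per unit mass of the secondary, so from now on $S=\sigma M$. A dot denotes the derivative with respect to the Mino time $\lambda$.

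\section{Motion of a spinning particle}
\label{sec:motion}

The body has a worldline $x^\mu(\tau)$ with tangent $v^\mu$, a momentum $p^\mu$, a spin tensor $S^{\mu\nu}$ and an orthonormal frame $\Lambda_A{}^\mu$, with $\Lambda_0$ along $p$. Through second order in the spin, a black hole in a vacuum spacetime is described by the action (Ref.~\cite{VKSH}, Eqs.~(1.2) and (2.18) with $C=1$)
\begin{equation}\label{eq:action}
 I=\int\dd\tau\left[p\cdot v+\frac12S_{\mu\nu}\Omega^{\mu\nu}
 -\frac N2\left(p^2+1+\frac14R_{\mu\nu\kappa\lambda}S^{\mu\nu}S^{\kappa\lambda}\right)\right],
 \qquad \Omega^{\mu\nu}=\Lambda_A{}^\mu\frac{\DD\Lambda^{A\nu}}{\dd\tau}.
\end{equation}
In the body frame we fix $S^{12}=S$ and $S^{23}=S^{31}=0$. The mass dipole $S^{0i}$ is a prescribed function of order $S$, and the Tulczyjew-Dixon (TD) condition is the choice $S^{0i}=0$. Variation of $x$, $\Lambda$, $N$ and $|p|$ gives the Mathisson-Papapetrou-Dixon (MPD) equations and two constraints,
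\begin{subequations}\label{eq:MPD}
\begin{align}
 \frac{\DD p_\mu}{\dd\tau}&=-\frac12R_{\mu\nu\kappa\lambda}v^\nu S^{\kappa\lambda}
 -\frac N8S^{\nu\rho}S^{\kappa\lambda}\nabla_\mu R_{\nu\rho\kappa\lambda},\label{eq:MPDp}\\
 \frac{\DD S^{\mu\nu}}{\dd\tau}&=2p^{[\mu}v^{\nu]}+N R^{[\mu}{}_{\rho\kappa\lambda}S^{\nu]\rho}S^{\kappa\lambda},\label{eq:MPDS}\\
 p^2&=-1-\frac14R_{\mu\nu\kappa\lambda}S^{\mu\nu}S^{\kappa\lambda},\qquad p\cdot v=Np^2 .\label{eq:shell}
\end{align}
\end{subequations}

Up to $\cO(S^3)$, the mass dipole only labels the choice of worldline \cite{VKSH}. We shall also need shifts of the worldline along the spin axis, which the gauge constraint of \cite{VKSH} does not generate, so we give the argument for a general shift. Move each point of the worldline along the geodesic with tangent $X^\mu=S^{\mu\nu}p_\nu/p^2$ and parameter $0\le\epsilon\le1$. Transport $\Lambda_A$ parallelly, and transport $p$ and $S$ by
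\begin{equation}
 \frac{\DD p_\mu}{\dd\epsilon}=-\frac12R_{\mu\nu\kappa\lambda}X^\nu S^{\kappa\lambda},\qquad
 \frac{\DD S^{\mu\nu}}{\dd\epsilon}=2p^{[\mu}X^{\nu]} .
\end{equation}
At $\epsilon=1$ the TD condition holds up to $\cO(S^3)$. The kinetic terms change according to
\begin{equation}
 \partial_\epsilon\left(p\cdot v+\tfrac12S_{\mu\nu}\Omega^{\mu\nu}\right)
 =\partial_\tau(p\cdot X)
 +\left[v\cdot\frac{\DD p}{\dd\epsilon}-\frac12S^{\mu\nu}R_{\mu\nu\kappa\lambda}X^\kappa v^\lambda\right]
 +\left[p_\mu X_\nu\Omega^{\mu\nu}-X\cdot\frac{\DD p}{\dd\tau}\right].
\end{equation}
The first bracket vanishes. The second is $\cO(S^3)$, because $X\cdot p$ is negligible and $\Lambda_0$ stays parallel to $p$ up to $\cO(S^2)$. Realigning $\Lambda_0$ with $p$ also costs only $\cO(S^3)$. In $\partial_\epsilon(p^2+\frac14RSS)$ the two terms $\mp R_{\mu\nu\kappa\lambda}p^\mu X^\nu S^{\kappa\lambda}$ cancel and leave $\cO(S^3)$.

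Thus, in any metric, $I$ equals the TD action up to a boundary term and $\cO(S^3)$. The motion, the action integrals and the coupling to a metric perturbation can all be calculated on whichever worldline is convenient.

\subsection{Motion on a Kerr background}

Let $\Sigma=r^2+a^2\cos^2\theta$, $\varpi^2=r^2+a^2$ and $\Delta=\varpi^2-2Mr$. Carter's orthonormal coframe is
\begin{equation}
 e^0=\sqrt{\frac\Delta\Sigma}\,(\dd t-a\sin^2\theta\,\dd\phi),\quad
 e^1=\sqrt{\frac\Sigma\Delta}\,\dd r,\quad e^2=\sqrt\Sigma\,\dd\theta,\quad
 e^3=\frac{\sin\theta}{\sqrt\Sigma}(\varpi^2\dd\phi-a\,\dd t).
\end{equation}
The Killing vectors are $\xi=\partial_t$ and $\xi_{(\phi)}=\partial_\phi$. The principal tensor \cite{FKK} satisfies
\begin{equation}\label{eq:f}
 f=r\,e^0\wedge e^1+a\cos\theta\,e^2\wedge e^3,\qquad
 \nabla_\kappa f_{\mu\nu}=g_{\kappa\mu}\xi_\nu-g_{\kappa\nu}\xi_\mu .
\end{equation}
We use the following consequences, derived in Appendix~\ref{app:f}:
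\begin{equation}\label{eq:ids}
\begin{gathered}
 R_{\mu\nu\kappa\lambda}f^{\kappa\lambda}=4\nabla_\mu\xi_\nu,\qquad
 f^{\mu\nu}\nabla_\mu\xi_\nu=-(1+\xi^2)=-\frac{2Mr}\Sigma,\\
 f^{\mu\nu}\nabla_\mu\xi_{(\phi)\nu}=2a-\xi\cdot\xi_{(\phi)},\qquad
 f^{\nu\rho}f^{\kappa\lambda}\nabla_\mu R_{\nu\rho\kappa\lambda}=-12\nabla_\mu\xi^2 .
\end{gathered}
\end{equation}
Moreover, $\nabla\xi$ and $f$ commute as matrices.

\subsection{Aligned motion}

We look for solutions with
\begin{equation}\label{eq:ansatz}
 S^{\mu\nu}=-c\,f^{\mu\nu},\qquad v^\mu=p^\mu-c\,\xi^\mu ,
\end{equation}
where $c=\cO(\sigma)$ is a constant. To first order in $c$, this worldline is the virtual worldline of \cite{SW}. The last constraint in Eq.~\eqref{eq:shell} gives $N=1+\cO(c)$, so we may set $N=1$ in the quadrupole terms.

The torque in Eq.~\eqref{eq:MPDS} vanishes because $\nabla\xi$ commutes with $f$. The rest of that equation holds by Eq.~\eqref{eq:f}. By Eqs.~\eqref{eq:ids}, the remaining equations are
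\begin{equation}\label{eq:force}
 \frac{\DD p_\mu}{\dd\tau}=2c\,v^\nu\nabla_\mu\xi_\nu+\frac32c^2\nabla_\mu\xi^2,\qquad
 p^2=-1+\frac{2c^2Mr}{\Sigma}.
\end{equation}
The first of them, together with $v=p-c\xi$, is generated by the Hamiltonian $\mathcal H=\frac12(\Pi-\frac32c\xi)^2-\frac32c^2\xi^2$ with the canonical momentum $\Pi=p+c\xi/2$. The second is preserved, since $2\mathcal H=p^2-c^2\xi^2-2c\,\Pi\cdot\xi$. The energy and the angular momentum of the body are
\begin{equation}
 E=-\xi\cdot p-\tfrac12S^{\mu\nu}\nabla_\mu\xi_\nu=-\Pi_t-\frac c2,\qquad
 J_z=\xi_{(\phi)}\cdot p+\tfrac12S^{\mu\nu}\nabla_\mu\xi_{(\phi)\nu}=\Pi_\phi-ac .
\end{equation}
With $L=J_z+ac$, the frame components of $p$ include $p^0=P_r/\sqrt{\Delta\Sigma}$ and $p^3=P_\theta/(\sqrt\Sigma\sin\theta)$, where
\begin{equation}
 P_r=\varpi^2E-aL+cMr,\qquad P_\theta=L-aE\sin^2\theta .
\end{equation}
Multiplied by $\Sigma$, the mass shell in Eq.~\eqref{eq:force} is therefore a separable Hamilton-Jacobi equation. We call the separation constant $K$ the Carter constant and define
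\begin{equation}
 U_r=K+r^2-2c^2Mr,\qquad U_\theta=K-a^2\cos^2\theta .
\end{equation}
In the Mino time, $\dd\tau=\Sigma\,\dd\lambda$, we have $\dot r=\Delta p_r$, $\dot\theta=p_\theta$ and
\begin{subequations}\label{eq:EOM}
\begin{gather}
 \dot r^2=P_r^2-\Delta U_r,\qquad \dot\theta^2=U_\theta-\frac{P_\theta^2}{\sin^2\theta},\qquad
 \dot t=V^t_r+V^t_\theta,\qquad \dot\phi=V^\phi_r+V^\phi_\theta,\\
 V^t_r=\varpi^2\Big(\frac{P_r}\Delta-c\Big),\quad V^\phi_r=a\Big(\frac{P_r}\Delta-c\Big),\quad
 V^\phi_\theta=\frac{P_\theta}{\sin^2\theta}+ac,\quad V^t_\theta=a\sin^2\theta\,V^\phi_\theta .
\end{gather}
\end{subequations}

It remains to relate $c$ to the spin. The spin vector is proportional to ${*f}^{\mu\nu}p_\nu$, which is the direction of the orbital angular momentum \cite{Marck,SW}. The frame components satisfy $\Sigma[(p^0)^2-(p^1)^2]=U_r$ and $\Sigma[(p^2)^2+(p^3)^2]=U_\theta$. The squared spin in the rest frame is then
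\begin{equation}
 c^2\,\frac{a^2\cos^2\theta\,U_r+r^2U_\theta}{U_r-U_\theta}=c^2K+\cO(c^4).
\end{equation}
It is constant to the required order. Hence all the equations following from Eq.~\eqref{eq:action} hold up to $\cO(S^3)$ when
\begin{equation}\label{eq:c}
 c=\frac{\sigma M}{\sqrt K}.
\end{equation}
Positive $\sigma$ means aligned spin and negative $\sigma$ antialigned spin.

We consider stable bound orbits on which $U_\theta>0$. The radial potential is a quartic and the polar one is that of a geodesic, so Eqs.~\eqref{eq:EOM} are solved by elliptic functions. Let $q_r=\Upsilon_r\lambda$ and $q_\theta=\Upsilon_\theta\lambda$ be the Mino phases, and let $\langle\cdot\rangle_r$ and $\langle\cdot\rangle_\theta$ denote averages over them. For the fiducial trajectory,
\begin{equation}
 t=\Upsilon_t\lambda+\Delta t_r(q_r)+\Delta t_\theta(q_\theta),\qquad
 \phi=\Upsilon_\phi\lambda+\Delta\phi_r(q_r)+\Delta\phi_\theta(q_\theta),
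\end{equation}
where $\Upsilon_{t,\phi}=\langle V_r^{t,\phi}\rangle_r+\langle V_\theta^{t,\phi}\rangle_\theta$ and the remaining terms are periodic. The frequencies with respect to $t$ are $\Omega_i=\Upsilon_i/\Upsilon_t$.

\subsection{Actions}

The actions are loop integrals of the one-form $\Theta=p\cdot\dd x+\frac12S_{\mu\nu}\Lambda_A{}^\mu\DD\Lambda^{A\nu}$. To evaluate it, we reach the body frame from Carter's frame in steps. First we boost in the $01$ plane by $\eta$ and rotate in the $23$ plane by $\gamma$, where
\begin{equation}
 \tanh\eta=\frac{\dot r}{P_r},\qquad \tan\gamma=\frac{P_\theta}{\dot\theta\sin\theta}.
\end{equation}
These transformations preserve the components of $f$ and contribute $c\,r\,\dd\eta-ca\cos\theta\,\dd\gamma$ to $\Theta$. Now $p$ lies in the $02$ plane and the spin vector in the $13$ plane. The commuting boost and rotation in these two planes contribute nothing, because $S_{02}=S_{13}=0$. A final rotation about the spin axis adds an exact form.

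The connection forms $\omega_{01}$ and $\omega_{23}$ of Carter's frame are odd under $(t,\phi)\to(-t,-\phi)$. They have only $\dd t$ and $\dd\phi$ components, which complete $p_t$ and $p_\phi$ to $-E$ and $J_z$. Therefore $J_\phi=J_z$ and
\begin{equation}\label{eq:actions}
 J_r=\frac1{2\pi}\oint(p_r\,\dd r+c\,r\,\dd\eta),\qquad
 J_\theta=\frac1{2\pi}\oint(p_\theta\,\dd\theta-ca\cos\theta\,\dd\gamma).
\end{equation}
Appendix~\ref{app:actions} shows that, at fixed $\sigma$ and up to $\cO(\sigma^3)$,
\begin{subequations}\label{eq:dJ}
\begin{align}
 \Upsilon_r\,\delta J_r&=\langle V^t_r\rangle_r\,\delta E-\langle V^\phi_r\rangle_r\,\delta J_z-\tfrac12\mathcal N\,\delta K,\label{eq:dJr}\\
 \Upsilon_\theta\,\delta J_\theta&=\langle V^t_\theta\rangle_\theta\,\delta E-\langle V^\phi_\theta\rangle_\theta\,\delta J_z+\tfrac12\mathcal N\,\delta K,\\
 \mathcal N&=1+\frac{ac\,[2(L-aE)+ac]}{K}.
\end{align}
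\end{subequations}
The sum of the first two equations is the first law $\delta E=\sum_i\Omega_i\,\delta J_i$. This confirms that the actions \eqref{eq:actions} generate the frequencies of Eqs.~\eqref{eq:EOM}.

\section{Gravitational-wave fluxes}
\label{sec:fluxes}

We work with the frequency-domain Teukolsky equation of spin weight $-2$ \cite{Teukolsky,ST}. The spheroidal harmonics $S^{a\omega}_{lm}$ have unit norm on the sphere. The homogeneous radial solutions behave as $R^+\to r^3e^{i\omega r^*}$ at infinity and $R^-\to\Delta^2e^{-i(\omega-m\Omega_{\mathcal H})r^*}$ at the horizon, and $W=(R^-\partial_rR^+-R^+\partial_rR^-)/\Delta$. A bound orbit radiates at the frequencies $\omega=m\Omega_\phi+k\Omega_\theta+n\Omega_r$. In terms of the partial amplitudes $C^\pm_{lmkn}$ at infinity and at the horizon, the energy flux of one mode is $\mu^2\cF_{lmkn}$, where
\begin{equation}\label{eq:flux}
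 \cF_{lmkn}=\frac{|C^+_{lmkn}|^2+\alpha_{lm\omega}|C^-_{lmkn}|^2}{4\pi\omega^2}
\end{equation}
and $\alpha_{lm\omega}$ is the usual horizon factor \cite{TP,DH}.

The source is simplest in complex coordinates adapted to the null planes spanned by the Kinnersley vectors $n$ and $\bar m$ (cf.~\cite{PR}). Put $w=i\cos\theta$, $\zeta=r-aw$, $\bz=r+aw$ and
\begin{equation}
\begin{gathered}
 \dd u=\dd t+\frac{\varpi^2}\Delta\dd r-a\,\dd w,\qquad
 \dd\tilde\phi=\dd\phi+\frac a\Delta\dd r-\frac{\dd w}{\sin^2\theta},\\
 \alpha=\dd u-a\sin^2\theta\,\dd\tilde\phi,\qquad \beta=\varpi^2\dd\tilde\phi-a\,\dd u .
\end{gathered}
\end{equation}
Then $\Sigma=\zeta\bz$ and
\begin{equation}\label{eq:nullmetric}
 \dd s^2=2\alpha\,\dd r+2\beta\,\dd w-\frac\Delta\Sigma\alpha^2+\frac{\sin^2\theta}\Sigma\beta^2,\qquad
 f=r\,\alpha\wedge\dd r-aw\,\beta\wedge\dd w .
\end{equation}
From here on, $\partial_r$, $\partial_w$ and the subscripts $r,w$ on fields mean derivatives at fixed $u$ and $\tilde\phi$. We introduce the potential
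\begin{equation}
 \psi=R^\mp(r)\,\sin^2\theta\,S^{a\omega}_{lm}(\theta)\,e^{i\omega t-im\phi}.
\end{equation}
With $\varkappa_r=\varpi^2\omega-am$ and $\varkappa_\theta=a\omega\sin^2\theta-m$, the two derivatives act on its radial and polar factors as
\begin{equation}\label{eq:ops}
 \partial_r\to\frac{\dd}{\dd r}-\frac{i\varkappa_r}\Delta,\qquad
 \partial_w\to\frac i{\sin\theta}\left(\frac{\dd}{\dd\theta}+\frac{\varkappa_\theta}{\sin\theta}\right).
\end{equation}
Adding the radial and angular Teukolsky equations eliminates their separation constant and gives
\begin{equation}\label{eq:TE}
 \Delta\psi_{rr}+2(i\varkappa_r-r+M)\psi_r-\sin^2\theta\,\psi_{ww}+2(i\varkappa_\theta+w)\psi_w=6i\omega\bz\,\psi .
\end{equation}

For a vector $X$ we define
\begin{equation}
 \cD_X=\alpha(X)\,\partial_w-\beta(X)\,\partial_r,\qquad \nu_X=a\,\alpha(X)+\beta(X),\qquad
 \cP\equiv\cD_\xi=\partial_w+a\,\partial_r .
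\end{equation}
Note that $\nu_\xi=0$. In products of these operators the coefficients are never differentiated.

Integration of the standard Teukolsky source \cite{ST} by parts expresses the amplitude as the overlap of the stress-energy tensor with a vacuum perturbation $h_{\mu\nu}$ \cite{Chrzanowski,Wald}. In our variables, and up to a conventional overall sign,
\begin{equation}\label{eq:overlap}
 C^\pm_{lmkn}=\frac\pi W\left\langle\int T^{\mu\nu}h_{\mu\nu}\sqrt{-g}\,\dd^3x\right\rangle_t,
\end{equation}
where $\langle\cdot\rangle_t$ is the time average and
\begin{equation}\label{eq:h}
 \Sigma\,h(X,X')=\frac\zeta\bz\cD_X\cD_{X'}\psi+\frac{\nu_X\cD_{X'}\psi+\nu_{X'}\cD_X\psi}{\bz}
 +\frac\zeta{\bz^2}\big[\alpha(X)\beta(X')+\beta(X)\alpha(X')\big]\cP\psi .
\end{equation}
The inverse powers of $\bz$ are what prevents the usual amplitude from factorizing.

\subsection{Amplitudes of the spinning particle}

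The overlap in Eq.~\eqref{eq:overlap} is twice the variation of the action \eqref{eq:action} under $g\to g+h$. Varying the frame by $\delta e^a=\frac12h^a{}_be^b$ at fixed frame components of $p$, $S$ and $\Lambda$, we find $2\delta I=\int\cI\,\dd\tau$ with
\begin{equation}\label{eq:Igeneral}
 \cI=h(p,v)+S^{\mu\nu}v^\kappa\nabla_\mu h_{\nu\kappa}-\tfrac14S^{ab}S^{cd}\delta R_{abcd}.
\end{equation}
Here $\delta R_{abcd}$ is the variation of the frame components of the curvature. Because of Eq.~\eqref{eq:ansatz}, only two contractions of $h$ with $f$ are needed. For a scalar $G$, define the one-form
\begin{equation}
 \cA[G](X)=\frac{\zeta\,\cD_XG+\nu_XG}{\Sigma},
\end{equation}
which has the form of a Maxwell potential built from a Debye potential $G$ \cite{CK}. In Appendix~\ref{app:couplings} we prove that
\begin{subequations}\label{eq:couplings}
\begin{align}
 \cV(X)\equiv f^{\mu\nu}X^\kappa\nabla_\mu h_{\nu\kappa}&=\cA[\psi_{rw}](X)-2h(\xi,X),\label{eq:V}\\
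 -\tfrac12f^{ab}f^{cd}\delta R_{abcd}&=\psi_{rrww}-4\cA[\psi_{rw}](\xi)+6h(\xi,\xi).\label{eq:ffR}
\end{align}
\end{subequations}
Substituting these and $v=p-c\xi$ into Eq.~\eqref{eq:Igeneral} gives our first result,
\begin{equation}\label{eq:I}
 \cI=H-c\,\cA[\psi_{rw}](p+c\xi)+\frac{c^2}2\psi_{rrww},\qquad
 H=h(p,p)+c\,h(p,\xi)+c^2h(\xi,\xi).
\end{equation}
Although it includes the dipole and the quadrupole, it contains at most two derivatives of $R^\mp$ and two of $S^{a\omega}_{lm}$, just as for a geodesic.

\subsection{Separation of the amplitudes}

In this subsection we abbreviate $\cD=\cD_p$, $\nu=\nu_p$ and
\begin{equation}\label{eq:ab}
 \alpha\equiv\alpha(p)=\frac{P_r+\dot r}\Delta,\qquad
 \beta\equiv\beta(p)=\frac{P_\theta-\dot w}{\sin^2\theta}.
\end{equation}
Thus $\alpha$ depends only on $q_r$, $\beta$ depends only on $q_\theta$, and $\nu=a\alpha+\beta$. We also define
\begin{equation}
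 \cQ_1=\cD^2-2E\,\cD\cP+\cP^2,\qquad \cQ_2=\cD^2+c\,\cD\cP+c^2\cP^2 .
\end{equation}
Our main result is that, along every solution of Eqs.~\eqref{eq:EOM},
\begin{equation}\label{eq:sep}
 \boxed{\;\Sigma\,\cI=\mathcal S+\frac2M\frac{\dd}{\dd\lambda}\left(\frac{\nu\,\cP\psi}{\bz}\right)\;}
\end{equation}
holds exactly, where
\begin{align}\label{eq:S}
 \mathcal S={}&\frac1M\Big\{\zeta\big[\cQ_1-2i\omega\nu(\cD-c\cP)\big]+2\nu(\cD-E\cP)-6i\omega\nu^2\Big\}\psi\nonumber\\
 &-\cQ_2\psi-c\big[\zeta(\cD+c\cP)+\nu\big]\psi_{rw}+\frac{c^2}2\Sigma\,\psi_{rrww}.
\end{align}
No denominator in $\mathcal S$ couples $r$ and $\theta$.

Before proving Eq.~\eqref{eq:sep}, we spell out its consequence. At the frequency of the mode $(m,k,n)$, the exponential in $\psi$ is a product of periodic functions,
\begin{equation}
 e^{i\omega t-im\phi}=e^{i(nq_r+\omega\Delta t_r-m\Delta\phi_r)}\;e^{i(kq_\theta+\omega\Delta t_\theta-m\Delta\phi_\theta)}.
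\end{equation}
The total derivative in Eq.~\eqref{eq:sep} therefore averages to zero. Moreover, $\zeta$, $\Sigma$ and $\nu$ are sums of a radial and a polar function. Collecting the polar factors in Eq.~\eqref{eq:S}, we obtain $\mathcal S=\sum_AF_A(q_r)G_A(q_\theta)$. Apart from the polar exponential, the $G_A$ are
\begin{equation}
 w^\ell\beta^i\,\partial_w^j\big(\sin^2\theta\,S^{a\omega}_{lm}\big)\quad(i+j\le2,\ \ell=0,1),\qquad
 w^2\,\partial_w^2\big(\sin^2\theta\,S^{a\omega}_{lm}\big),
\end{equation}
and the $F_A$ are their coefficients in Eq.~\eqref{eq:S}. Hence
\begin{equation}\label{eq:thirteen}
 C^\pm_{lmkn}=\frac{\pi}{W\Upsilon_t}\sum_{A=1}^{13}\langle F_A\rangle_r\,\langle G_A\rangle_\theta .
\end{equation}
The last polar factor occurs only at $\cO(c^2)$, so twelve products suffice for geodesics and at linear order. With $N_r$ radial and $N_\theta$ polar nodes, the source integration takes $\cO(N_r+N_\theta)$ operations instead of $\cO(N_rN_\theta)$. The cost of the homogeneous solutions is unchanged.

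We now turn to the proof. The last two terms of Eq.~\eqref{eq:S} come directly from Eq.~\eqref{eq:I}, so only $H$ has to be treated. Define
\begin{equation}
 n_1=\alpha^2-2E\alpha+1,\qquad n_2=\alpha^2+c\alpha+c^2,\qquad \kappa=\nu(2\alpha+c)-2an_2 .
\end{equation}
Since $\kappa=2\alpha\beta+c(\beta-a\alpha)-2ac^2$, Eq.~\eqref{eq:h} gives
\begin{equation}\label{eq:H}
 \bz\,\Sigma H=\zeta\cQ_2\psi+\nu(2\cD+c\cP)\psi+\frac\zeta\bz\kappa\,\cP\psi .
\end{equation}

By Eq.~\eqref{eq:ab}, the radial and polar equations \eqref{eq:EOM} are equivalent to
\begin{equation}\label{eq:quad}
 \Delta\alpha^2-2P_r\alpha+U_r=0,\qquad \beta^2\sin^2\theta-2P_\theta\beta+U_\theta=0 .
\end{equation}
Their derivatives give
\begin{equation}\label{eq:abdot}
 \dot\alpha=-(r-M)\alpha^2+(2Er+cM)\alpha-r+c^2M,\qquad \dot\beta=w(\beta^2+2aE\beta+a^2).
\end{equation}
Next we subtract the two equations \eqref{eq:quad} and use $P_r+aP_\theta=E\Sigma+cMr$ and $\Delta=a^2\sin^2\theta+\Sigma-2Mr$. The result is
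\begin{equation}
 2\nu P_\theta=(\beta^2-a^2\alpha^2)\sin^2\theta-\Sigma n_1+2Mr\,n_2 .
\end{equation}
This lets us eliminate $P_r$ and $P_\theta$ from $\dot r=\Delta\alpha-P_r$ and $\dot w=P_\theta-\beta\sin^2\theta$:
\begin{equation}\label{eq:flow}
 \nu(\dot r\partial_r+\dot w\partial_w)=\frac{\nu^2\sin^2\theta}2(a\partial_r-\partial_w)
 -\frac\Sigma2\big[n_1\cP-2\nu(\alpha-E)\partial_r\big]+Mr\big[n_2\cP-\nu(2\alpha+c)\partial_r\big].
\end{equation}

We apply Eq.~\eqref{eq:flow} twice. Acting on $\bz$, it gives $\nu\dot{\bz}=\Sigma[\nu(\alpha-E)-an_1]-Mr\kappa$. Together with Eq.~\eqref{eq:abdot} and $2r=\zeta+\bz$, this yields
\begin{equation}\label{eq:step1}
 \dot\nu-\frac{\nu\dot{\bz}}\bz=w\nu^2+\bz\nu(E-\alpha)+\frac M2\Big[\nu(2\alpha+c)+\frac\zeta\bz\kappa\Big].
\end{equation}
Next we act on $\cP\psi$ and use $\cD=\alpha\cP-\nu\partial_r$. The dependence of $\psi$ on $u$ and $\tilde\phi$ is included through $\dot{\tilde\phi}=\nu$ and $\dot u=\Sigma(\alpha-c)+a\nu\sin^2\theta$. We find
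\begin{equation}\label{eq:step2}
 \nu\frac{\dd(\cP\psi)}{\dd\lambda}=\frac{\nu^2}2\big(\Delta\psi_{rr}-\sin^2\theta\,\psi_{ww}\big)
 -\frac\Sigma2\cQ_1\psi+Mr\,\cQ_2\psi+i\nu\big[\nu\varkappa_\theta+\omega\Sigma(\alpha-c)\big]\cP\psi .
\end{equation}
Finally, since $\varkappa_r=a\varkappa_\theta+\omega\Sigma$, the Teukolsky equation \eqref{eq:TE} can be written as
\begin{equation}\label{eq:step3}
 \tfrac12\big(\Delta\psi_{rr}-\sin^2\theta\,\psi_{ww}\big)+(i\varkappa_\theta+w)\cP\psi
 =3i\omega\bz\,\psi+(\bz-M-i\omega\Sigma)\psi_r .
\end{equation}

We multiply Eq.~\eqref{eq:step1} by $\cP\psi$, add Eq.~\eqref{eq:step2}, and insert Eq.~\eqref{eq:step3}. With $\alpha\cP\psi-\nu\psi_r=\cD\psi$, the sum is
\begin{align}
 \bz\frac{\dd}{\dd\lambda}\left(\frac{\nu\cP\psi}\bz\right)
 ={}&\frac M2\Big[\zeta\cQ_2\psi+\nu(2\cD+c\cP)\psi+\frac\zeta\bz\kappa\,\cP\psi\Big]+\frac M2\bz\,\cQ_2\psi\nonumber\\
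 &-\frac\bz2\Big\{\zeta\big[\cQ_1-2i\omega\nu(\cD-c\cP)\big]+2\nu(\cD-E\cP)-6i\omega\nu^2\Big\}\psi .
\end{align}
The first bracket is $\bz\Sigma H$ by Eq.~\eqref{eq:H}, and every other term contains a factor $\bz$. Division by $M\bz/2$ proves Eq.~\eqref{eq:sep}.

For a geodesic, the total derivative is a gauge transformation of $h$ generated by a multiple of the one-form $\zeta\,\cP\psi\,\dd\tilde\phi/M$. The identity needs $M\neq0$ and holds only for solutions of the Teukolsky equation.

\section{Adiabatic evolution of the orbits}
\label{sec:evolution}

In the adiabatic approximation, the body responds to the half-retarded minus half-advanced field $h^{\rm rad}$ of its unperturbed orbit \cite{Galtsov,Mino}. We use one known property of this field. For a conserved source, the mean work done by each frequency component of $h^{\rm rad}$ is minus the energy that this component carries to infinity and through the horizon \cite{Galtsov,Akcay}. Ref.~\cite{RSPM} treats this balance for a body with a quadrupole. The other rates then follow from the Hamiltonian argument of \cite{Isoyama,Grant}, which we adapt to the aligned orbits.

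At fixed mass and spin magnitude, the phase space has eight dimensions. The aligned orbits fill a six-dimensional invariant symplectic submanifold with the actions $J_i$ and conjugate angles $\vartheta^i$. The two transverse coordinates describe a tilt of the spin. In Darboux coordinates adapted to this submanifold, the unperturbed Hamiltonian is $E(J)$ plus terms at least quadratic in the tilt.

To first order in $h^{\rm rad}$, any time derivatives in $\delta I$ can be removed with the unperturbed equations by a near-identity change of variables. Then $\delta I=\int\delta\mathcal L\,\dd t$, and $-\delta\mathcal L$ is the perturbation of the Hamiltonian. The tilt is forced at the frequencies $k\Omega_\theta+n\Omega_r$. Away from resonance with the spin precession it has no secular growth, so the spin remains aligned. For the actions we have
\begin{equation}
 \left\langle\frac{\dd J_i}{\dd t}\right\rangle=\frac{\partial\langle\delta\mathcal L\rangle}{\partial\vartheta_0^i},
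\end{equation}
where the initial angles $\vartheta^i_0$ are varied with $h^{\rm rad}$ held fixed.

Consider the pair of components $\pm(m,k,n)$ of $h^{\rm rad}$, and write $(n_r,n_\theta,n_\phi)=(n,k,m)$. For a nonresonant orbit, its contribution to $\langle\delta\mathcal L\rangle$ is ${\rm Re}(Z\,e^{in_j\vartheta_0^j})$ with a constant $Z$. Its contributions to the three rates are therefore in the ratio $n:k:m$. By the first law, their sum weighted with $\Omega_i$ is its contribution to the rate of $E$, which is fixed by the flux. Consequently,
\begin{equation}
 \left\langle\frac{\dd J_i}{\dd t}\right\rangle=-\mu\sum_{lmkn}\frac{n_i}\omega\cF_{lmkn}.
\end{equation}
Combining this with Eq.~\eqref{eq:dJr}, we obtain, through $\cO(\sigma^2)$,
\begin{subequations}\label{eq:evol}
\begin{align}
 \left\langle\frac{\dd E}{\dd t}\right\rangle&=-\mu\sum_{lmkn}\cF_{lmkn},\qquad
 \left\langle\frac{\dd J_z}{\dd t}\right\rangle=-\mu\sum_{lmkn}\frac m\omega\cF_{lmkn},\\
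 \left\langle\frac{\dd K}{\dd t}\right\rangle&=-\frac{2\mu}{\mathcal N}\sum_{lmkn}
 \frac{\omega\langle V^t_r\rangle_r-m\langle V^\phi_r\rangle_r-n\Upsilon_r}{\omega}\,\cF_{lmkn}.\label{eq:dK}
\end{align}
\end{subequations}
The parameter $c$ evolves with $K$ through Eq.~\eqref{eq:c}. With Eqs.~\eqref{eq:flux} and \eqref{eq:thirteen}, this is a closed system in which every quadrature is one-dimensional.

For $\sigma=0$, Eq.~\eqref{eq:dK} is the formula of Sago \emph{et al.}~\cite{Sago}. An equatorial orbit radiates only $k=0$ modes and keeps $J_\theta=0$. The inspirals of \cite{SLG} are thus the equatorial, linear part of Eqs.~\eqref{eq:evol}.

\subsection{Expansion in the secondary spin}

Equations \eqref{eq:evol} can be integrated at the actual value of $\sigma$. To isolate the phase shifts, let $y^A$ be any smooth orbital parameters, such as those defined by the turning points of Eqs.~\eqref{eq:EOM}. In the slow time $T=qt$, the evolution reads $\dd y^A/\dd T=\mathsf F^A(y,\sigma)$, and $q\Phi_i=\int\Omega_i\,\dd T$. We write $y=y^{(0)}+\sigma\,\delta y+\sigma^2\delta^2y$, and for a function $G(y,\sigma)$ we define
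\begin{equation}
\begin{aligned}
 \delta G&=\partial_\sigma G+\delta y^A\partial_AG,\\
 \delta^2G&=\tfrac12\partial_\sigma^2G+\delta y^A\partial_A\partial_\sigma G
 +\tfrac12\delta y^A\delta y^B\partial_A\partial_BG+\delta^2y^A\partial_AG .
\end{aligned}
\end{equation}
All derivatives are evaluated at $\sigma=0$ on the nonspinning inspiral $y^{(0)}(T)$. The phase shifts in Eq.~\eqref{eq:phases} then follow from
\begin{equation}
 \frac{\dd\,\delta y^A}{\dd T}=\delta\mathsf F^A,\qquad \frac{\dd\,\delta^2y^A}{\dd T}=\delta^2\mathsf F^A,\qquad
 \delta\Phi_i=\int_0^T\delta\Omega_i\,\dd T',\qquad \delta^2\Phi_i=\int_0^T\delta^2\Omega_i\,\dd T'.
\end{equation}
Where $\partial_A\Omega_i$ is invertible, the initial data can be fixed by matching the frequencies, $\delta\Omega_i=\delta^2\Omega_i=0$ at $T=0$. Within the adiabatic approximation, the neglected spin terms contribute $\cO(\sigma^3/q)$ to the phases, as long as the inspiral stays away from the separatrix.

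\section{Comparison with known results}
\label{sec:checks}

At first order in $c$, rescale the constants as $\tilde E=(E+c/2)(1-cE/2)$ and $\tilde J_z=L(1-cE/2)$. These are the shifted constants of \cite{SW}, and Eqs.~\eqref{eq:EOM} reduce to the trajectory found there. Our $K$ exceeds the Carter-R\"udiger constant of that work by $4ac(J_z-aE)+\cO(c^2)$.

To test the quadratic terms, consider circular orbits with $a=0$ and $M=1$, for which $K=J_z^2$ and $c=\sigma/J_z$. Let $b=(1-c)^{-1}$, and expand in $1/r$ at fixed $c$, dropping $\cO(c^3)$. A double root of $P_r^2-\Delta U_r$ requires
\begin{equation}
 J_z^2=br\left[1+\frac{3-c/2-3c^2}r\right],\qquad \alpha(p)=1+\frac{3+c-c^2}{2r},\qquad
 E=1-\frac{b^2}{2J_z^2}-\frac{9/8+3c+17c^2/4}{J_z^4}.
\end{equation}
In terms of the orbital angular momentum $j=J_z-\sigma$, the energy is
\begin{equation}
 E=1-\frac1{2j^2}-\frac9{8j^4}+\frac{3\sigma}{2j^5}-\frac{\sigma^2}{2j^6}+\dots
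\end{equation}
The last two terms are the leading spin-orbit interaction and the quadrupole interaction of a black hole.

For the mode $l=m=2$ we have $\psi:\psi_w:\psi_{ww}=1:-4i:-12$ on the equator, and
\begin{equation}
 R^-e^{-i\omega r^*}\propto r^4\left[1-\frac{i\omega r}3-\frac{2\omega^2r^2}{21}-\frac4r+\dots\right].
\end{equation}
With $\upsilon=\Omega_\phi^{1/3}$, Eqs.~\eqref{eq:I} and \eqref{eq:EOM} give
\begin{equation}
 |\Sigma\cI|\propto\frac{r^4}{b^3}\left[1+\upsilon^2\Big(-\frac{22}{21}+\frac{17c}6+\frac{5c^2}6\Big)\right],\qquad
 \frac{r^4}{b^3\,\dot t}=\upsilon^{-4}\left[1-\upsilon^2\,\frac{3+7c+c^2}2\right].
\end{equation}
Since $c=\sigma\upsilon-\sigma^2\upsilon^2+\dots$, their product is proportional to
\begin{equation}
 1-\frac{107}{42}\upsilon^2-\frac23\sigma\upsilon^3+\sigma^2\upsilon^4 ,
\end{equation}
where we keep the leading correction at each order in $\sigma$. For $l=2$, $m=1$, the same formula gives the spin factor $(1-3c/2)b^3=1+\frac32\sigma\upsilon$. This mode carries the fraction $\upsilon^2/36$ of the flux, and higher modes contribute spin terms only from $\upsilon^5$ on. The relative spin correction to the flux is therefore
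\begin{equation}
 -\frac54\,\sigma\upsilon^3+\frac{33}{16}\,\sigma^2\upsilon^4 ,
\end{equation}
in agreement with \cite{Tanaka,Bohe}.

The separation can be tested on the same orbit. For $l=m=2$ at Newtonian order, the braces in Eq.~\eqref{eq:S} equal $b(4\psi-4i\psi_w+\psi_{ww})=2b\psi_{ww}$, and $\cQ_2\psi=b\psi_{ww}$. Their difference is $b\psi_{ww}=\Sigma H$, as Eq.~\eqref{eq:sep} requires.

\section{Conclusions}
\label{sec:concl}

We derived the adiabatic evolution of a spinning black hole on a generic Kerr orbit through second order in its aligned spin. On the worldline where the spin tensor is proportional to the principal tensor, the dipole and the quadrupole add only a vector and a scalar coupling to the Teukolsky source. The resulting integrand differs from a separated expression by a total derivative, so each amplitude reduces to thirteen products of one-dimensional integrals. This reduction also applies to nonspinning inspirals and to the linear phase shift. The same worldline gives explicit actions, and with them the evolution of the Carter constant.

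Our treatment is analytical, and we have not implemented it numerically. The phase shift $\delta^2\Phi_i$ is only the test-body part of the second post-adiabatic order, and a waveform of that accuracy also needs the self-force terms. At quadratic order we have not treated a precessing spin or a quadrupole different from that of a black hole. These cases, and the passage through resonances and the separatrix, are left for future work.

\appendix

\section{Identities for the principal tensor}
\label{app:f}

Commuting two derivatives of $f$ with Eq.~\eqref{eq:f} and contracting gives $R_{\kappa\mu\nu\lambda}f^{\kappa\lambda}=-2\nabla_\mu\xi_\nu$ in vacuum. By the cyclic identity, the left-hand side equals $-\frac12R_{\mu\nu\kappa\lambda}f^{\kappa\lambda}$, which proves the first of Eqs.~\eqref{eq:ids}. From the components of $f$,
\begin{equation}
 f_{\mu\nu}\xi^\nu=-\tfrac12\nabla_\mu(r^2-a^2\cos^2\theta),\qquad
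 f_{\mu\nu}\xi_{(\phi)}^\nu=\tfrac a2\nabla_\mu(\varpi^2\sin^2\theta).
\end{equation}
Their divergences are $-3+4Mr/\Sigma$ and $2a+2\xi\cdot\xi_{(\phi)}$. With $\nabla_\mu f^{\mu\nu}=3\xi^\nu$, this proves the second and third identities. The first two identities imply $R_{\mu\nu\kappa\lambda}f^{\mu\nu}f^{\kappa\lambda}=-4(1+\xi^2)$. In the gradient of this scalar, the derivatives of $f$ contribute $8\nabla\xi^2$, which gives the fourth identity. Finally, the Lie derivative of $f$ along $\xi$ vanishes and $\xi^\kappa\nabla_\kappa f_{\mu\nu}=0$, so $\nabla\xi$ commutes with $f$.

\section{Variation of the actions}
\label{app:actions}

At fixed $\sigma$, Eq.~\eqref{eq:c} implies $c\,\delta K/2=-K\delta c$. From $\dot r=\sqrt{\Delta U_r}\sinh\eta$ and $P_r=\sqrt{\Delta U_r}\cosh\eta$ we obtain
\begin{equation}
 \dot r\,\delta p_r=\frac{P_r\,\delta P_r}\Delta-\frac{\delta U_r}2,\qquad
 \dot r\,\delta\eta=\delta P_r-\frac{P_r\,\delta(\Delta U_r)}{2\Delta U_r}.
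\end{equation}
The second formula also holds with $\delta$ replaced by the $r$ derivative, denoted by a prime. Varying Eq.~\eqref{eq:actions} and integrating $r\,\dd\delta\eta$ by parts gives
\begin{equation}
 \Upsilon_r\delta J_r=\left\langle\Big(\frac{P_r}\Delta-c\Big)\delta P_r-\frac{\delta U_r}2
 +r\,\delta c\Big(P_r'-\frac{P_r\Delta'}{2\Delta}\Big)+\frac{P_r}{2U_r}\big(c\,\delta U_r-rU_r'\,\delta c\big)\right\rangle_r .
\end{equation}
The last term equals $-P_r\,\delta c\,(1+3c^2Mr/U_r)=-P_r\,\delta c+\cO(c^3)$. We insert
\begin{equation}
 \delta P_r=\varpi^2\delta E-a\,\delta J_z+(Mr-a^2)\delta c,\qquad \delta U_r=\delta K-4cMr\,\delta c,\qquad
 \frac{r\Delta'}{2\Delta}=1+\frac{Mr-a^2}\Delta .
\end{equation}
The coefficient of $\delta c$ then reduces to the constant $a[2(L-aE)+ac]$, and Eq.~\eqref{eq:dJr} follows.

For the polar action, put $B=P_\theta/\sin\theta$, so that $p_\theta=\sqrt{U_\theta}\cos\gamma$ and $B=\sqrt{U_\theta}\sin\gamma$. Then $\dot\theta\,\delta p_\theta=\delta K/2-B\,\delta B$ and $\dot\theta\,\delta\gamma=\delta B-B\,\delta U_\theta/(2U_\theta)$. The same steps give
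\begin{equation}
 \Upsilon_\theta\delta J_\theta=\left\langle\frac{\delta K}2-(B+ac\sin\theta)\delta B-a\cos\theta\,\frac{\dd B}{\dd\theta}\,\delta c
 +\frac{aP_\theta}{U_\theta}\Big(\frac{c\,\delta K}2+a^2\cos^2\theta\,\delta c\Big)\right\rangle_\theta .
\end{equation}
The last term is $-aP_\theta\,\delta c$. With $\sin\theta\,\delta B=\delta J_z+a\,\delta c-a\sin^2\theta\,\delta E$, the coefficient of $\delta c$ becomes $-a[2(L-aE)+ac]$. This proves the polar part of Eqs.~\eqref{eq:dJ}.

\section{The vector and scalar couplings}
\label{app:couplings}

Here $\alpha$ and $\beta$ are again one-forms. By Eq.~\eqref{eq:nullmetric}, they are the metric duals of the null and mutually orthogonal vectors $\partial_r$ and $\partial_w$. These vectors are eigenvectors of $f^\mu{}_\nu$ with eigenvalues $r$ and $-aw$. The volume density is $\Sigma$, and
\begin{equation}
 \partial_r\beta=2r\,\dd\tilde\phi,\qquad \partial_w\alpha=-2aw\,\dd\tilde\phi,\qquad
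 \partial_r\alpha=\partial_w\beta=0,\qquad \Sigma\,\dd\tilde\phi=\beta+a\alpha .
\end{equation}
Equation \eqref{eq:h} states that $\Sigma h=\sA\alpha^2+2\sB\alpha\beta+\sC\beta^2$, where
\begin{equation}
 \sA=\frac{\zeta\psi_{ww}+2a\psi_w}\bz,\qquad
 \sB=-\frac{\zeta\psi_{rw}-\psi_w+a\psi_r}\bz+\frac{\zeta\,\cP\psi}{\bz^2},\qquad
 \sC=\frac{\zeta\psi_{rr}-2\psi_r}\bz .
\end{equation}

The tensor $Q^{\mu\nu}=f^{\mu\rho}h_\rho{}^\nu$ has components only along $\partial_r$ and $\partial_w$. For such a tensor the Christoffel symbols reduce to a single term,
\begin{equation}
 \nabla_\mu Q^\mu{}_\nu=\Sigma^{-1}\partial_\mu(\Sigma Q^\mu{}_\nu)-\tfrac12(Q^{rw}-Q^{wr})(\partial_r\beta-\partial_w\alpha)_\nu .
\end{equation}
We have $\Sigma Q^r{}_\nu=r(\sA\alpha+\sB\beta)_\nu$ and $\Sigma Q^w{}_\nu=-aw(\sB\alpha+\sC\beta)_\nu$, while the left-hand side is $\cV_\nu+3\xi^\mu h_{\mu\nu}$. Therefore
\begin{equation}\label{eq:Vcomp}
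 \Sigma\,[\cV+2h(\xi,\cdot)]=\Big(r\sA_r-aw\sB_w+\frac{a\zeta}\bz\sB\Big)\alpha
 +\Big(r\sB_r-aw\sC_w+\frac\zeta\bz\sB\Big)\beta .
\end{equation}
The required derivatives are
\begin{align*}
 \bz\sA_r&=\zeta\psi_{rww}+\psi_{ww}+2a\psi_{rw}-\sA,\\
 \bz\sC_w&=\zeta\psi_{rrw}-a\psi_{rr}-2\psi_{rw}-a\sC,\\
 \bz\sB_w&=-\zeta\psi_{rww}+\Big(1+\frac\zeta\bz\Big)\psi_{ww}+\frac{2a}\bz(\zeta\psi_{rw}-\psi_w)-\frac{2a\zeta}{\bz^2}\cP\psi,\\
 \bz\sB_r&=-\zeta\psi_{rrw}+a\Big(\frac\zeta\bz-1\Big)\psi_{rr}+\frac2\bz(\zeta\psi_{rw}+a\psi_r)-\frac{2\zeta}{\bz^2}\cP\psi .
\end{align*}
With $2r=\zeta+\bz$ and $2aw=\bz-\zeta$, the two coefficients in Eq.~\eqref{eq:Vcomp} become $\zeta\psi_{rww}+a\psi_{rw}$ and $-\zeta\psi_{rrw}+\psi_{rw}$. They are the components of $\Sigma\cA[\psi_{rw}]$, which proves Eq.~\eqref{eq:V}. Equation \eqref{eq:h} also gives $h(\xi,\cdot)=\cA[\cP\psi/\bz]$. Hence
\begin{equation}
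 \cV=\cA[\mathcal T\psi],\qquad \mathcal T=\partial_r\partial_w-\frac2\bz\cP .
\end{equation}

For the scalar coupling, we use the variations of the connection and of the curvature,
\begin{equation}
 \delta\omega_{cab}=\tfrac12(\nabla_bh_{ac}-\nabla_ah_{bc}),\qquad
 \delta R_{abcd}=2\nabla_{[c}\delta\omega_{d]ab}-\tfrac12\big(R_{abed}h^e{}_c+R_{abce}h^e{}_d\big).
\end{equation}
Contracted with $f^{ab}f^{cd}$, the last term is proportional to $f^{cd}\nabla_e\xi_d\,h^e{}_c$. It vanishes, because $f$ and $\nabla\xi$ both preserve the totally null plane in which $h^{\mu\nu}$ lies. In the first term we use $f^{ab}\delta\omega_{dab}=-\cV_d$ and Eq.~\eqref{eq:f}, which gives
\begin{equation}
 f^{ab}f^{cd}\delta R_{abcd}=-2f^{cd}\nabla_c\cV_d+2\,\xi\cdot\cV=-2\nabla_c(f^{cd}\cV_d)+8\,\xi\cdot\cV .
\end{equation}
For $\cV=\cA[G]$ we have $\xi\cdot\cV=\cP G/\bz$ and
\begin{equation}
 \Sigma\,\nabla_c(f^{cd}\cV_d)=\partial_r\big[r(\zeta G_w+aG)\big]-a\,\partial_w\big[w(G-\zeta G_r)\big]
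 =\Sigma\,G_{rw}+2\zeta\,\cP G .
\end{equation}
Thus $f^{ab}f^{cd}\delta R_{abcd}=-2\mathcal TG$ with $G=\mathcal T\psi$. Applying $\mathcal T$ twice gives
\begin{equation}
 \mathcal T(\mathcal T\psi)=\psi_{rrww}-\frac4\bz\cP\psi_{rw}+6\left(\frac{\cP^2\psi}{\bz^2}-\frac{2a\,\cP\psi}{\bz^3}\right).
\end{equation}
The bracket is $h(\xi,\xi)$ and $\cP\psi_{rw}/\bz=\cA[\psi_{rw}](\xi)$, which proves Eq.~\eqref{eq:ffR}.

\end{document}
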